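\documentclass[journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\fF}{{\mathbb F}}
\newcommand{\fR}{{\mathbb R}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The dispersion of linear codes under\\ maximal error probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Linear codes and their cosets are studied on memoryless channels without
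symmetry, when every codeword must have error probability at most
$\epsilon$. It is shown that on any binary-input channel the largest
dimension of such a code of length $n$ is
$n(1-h)-\sqrt n\,\sigma\,\Phi^{-1}(1-\epsilon)+O(\log n)$. Here $h$ is the
maximum of $H(X\mid Y)$ over input distributions, and $\sigma^2$ is the
conditional varentropy at the maximizer. The same expansion is proved over
every finite field under a single-letter condition, which holds near each
positive symmetric channel of full rank. Some condition is necessary: over
every field with more than two elements, linear codes exceed the rate $1-h$
on an open set of channels.
\end{abstract}

\section{Introduction}

Linear codes achieve the capacity of symmetric
channels~\cite{Elias,Dobrushin}, but not that of general
ones~\cite{Ahlswede}. For \emph{average} error probability, Ahlswede and
Gemma~\cite{AG} showed in 1971 that binary linear codes, and cosets of linear
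codes over any finite field, achieve exactly the mutual information developed
by a uniform input. They also gave an example in which this fails for
\emph{maximal} error probability, leaving the performance under that
criterion undetermined. Later work on algebraic codes for asymmetric
channels, such as~\cite{WKP,SP}, averages over the codewords.

For unrestricted codes the two criteria are nearly equivalent, because the
worst codewords can be discarded, and under either one the optimal size is
known up to a term $O(\log n)$~\cite{Strassen,PPV}. Discarding codewords
destroys linearity. In this note we obtain an expansion of the same precision
for linear codes and their cosets under maximal error. It covers all
binary-input channels, and an open set of channels over every other finite
field. We also show that for non-binary inputs even its leading term can
fail.

The difficulty is in the converse. A random coset contains many words of the
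least favorable composition, but a well chosen coset need not: the words
$(x_1,x_1+1,x_2,x_2+1,\dots)$ are all exactly balanced. We will see that on a
binary-input channel such a choice always costs at least as much as it gains.
This follows from a fractional moment inequality for affine subspaces. We
prove it by replacing the channel, one coordinate at a time, with a channel
that either reveals its input or leaves it uniformly distributed. The
inequality survives small changes of the output distribution, and this is
what yields the term of order $\sqrt n$.

Comparing channels one coordinate at a time is an old device~\cite{KM}.
Samorodnitsky~\cite{Sam16,Sam20} bounded entropies and norms of noisy Boolean
functions by their counterparts under erasures. Comparisons of this type are
applied to linear codes on symmetric channels in~\cite{HSS,Bhatt}, and
Wu~\cite{Wu} studies Bernoulli measures conditioned on affine subspaces in
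connection with lossy compression. In our setting the erasure probability has
to depend on the input symbol, and the bound has to hold for every coset.

\section{Preliminaries}
\label{sec:prelim}

Let $W\colon\fF_q\to\cY$ be a memoryless channel, where $q$ is a prime power
and $\cY$ is a finite set of outputs, each reachable from some
input.\footnote{Throughout, $\log$ is to the base $q$, as are entropies and
rates, and $\ln$ is the natural logarithm. We write $\|\cdot\|$ for the
maximum norm and $\Phi$ for the standard normal distribution function.
Constants, including those implied by $O(\cdot)$, may depend on $W$ and
$\epsilon$, but never on $n$ or on the code.}
A \emph{coset code} is a nonempty affine subspace $A\subset\fF_q^n$. Its
\emph{redundancy} is $r=n-\dim A$. Let $k^*(n,\epsilon)$ be the largest
dimension of a coset code that has a decoder, of any form, whose error
probability is at most $\epsilon$ for every codeword. The \emph{maximal-error
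capacity} of coset codes is
$$
C_{\max}(W):=\lim_{\epsilon\to0}\liminf_{n\to\infty}k^*(n,\epsilon)/n.
$$

For an input distribution $\pi$, let $\eta(\pi):=H(X\mid Y)$, and put
$$
h=h(W):=\max_\pi\eta(\pi).
$$
The function $\eta$ is concave, and is smooth in the interior of the simplex.
When $\pi$ has full support, let $V_\pi(x\mid y)$ be the posterior
distribution of the input, and define the affine function
$$
\ell_\pi(t):=\sum_{x,y}t(x)W(y\mid x)\log\frac1{V_\pi(x\mid y)}.
$$
The difference $\ell_\pi(t)-\eta(t)$ is a conditional divergence. It is
therefore nonnegative and vanishes at $t=\pi$, so $\ell_\pi$ is the tangent
to $\eta$ at $\pi$.

Suppose that $\eta$ is maximized by a distribution $P$ of full support. Let
$Q$ be the corresponding output distribution, and write
$$
v_y:=V_P(\cdot\mid y),\qquad \jmath(x,y):=-\log v_y(x),\qquad
P_{\min}:=\min_xP(x).
$$
The tangent at an interior maximum is constant, and thus
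\begin{equation}
\label{eq:kkt}
E[\jmath(X,Y)\mid X=x]=h\qquad\text{for every }x\in\fF_q.
\end{equation}
Let $\sigma_x^2:=\Var(\jmath(X,Y)\mid X=x)$. By~\eqref{eq:kkt}, the variance
of $\jmath(X,Y)$ under the input $P$ is
$$
\sigma^2:=\sum_xP(x)\sigma_x^2 .
$$

We will often use the function
$$
\psi(z):=(1+z)\ln(1+z)-z=z^2\omega(z),\qquad
\omega(z):=\int_0^1\frac{1-t}{1+tz}\,dt,\qquad z\ge-1.
$$
Note that $\omega$ is positive and decreasing, with $\omega(-1)=1$. Let $\cB$
be the set of $b\colon\fF_q\to[-1,\infty)$ with $\sum_xb(x)=0$, and write
$\langle b,v\rangle:=\sum_xb(x)v(x)$. If $b\in\cB$ and $v$ is a distribution,
then $\langle b,v\rangle\in[-1,q-1]$ and $|\langle b,v\rangle|\le\|b\|$.

Call $W$ \emph{connected} if its inputs cannot be split into two nonempty
classes that reach disjoint sets of outputs.

\begin{definition}
\label{def:regular}
The channel $W$ is \emph{regular} if
\begin{itemize}
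\item[(i)] it is connected, and its rows $W(\cdot\mid x)$ are linearly
independent over $\fR$,
\item[(ii)] $\eta$ has a maximizer $P$ of full support, and $\sigma>0$,
\item[(iii)] there is a $c>0$ such that, for all $b\in\cB$,
$$
\sum_yQ(y)\,\psi(\langle b,v_y\rangle)\ \ge\
\sum_x\bigl(P(x)-P_{\min}\bigr)\psi(b(x))+c\|b\|^2 .
$$
\end{itemize}
\end{definition}

Condition (iii) compares $W$ with the channel that reveals the input $x$ with
probability $1-P_{\min}/P(x)$ and otherwise erases it. Under the input $P$,
an erasure of this channel leaves a uniform posterior.

The maximizer in (ii) is unique, by the following fact, which is proved in
Appendix~C.

\begin{lemma}
\label{lem:quad}
If $W$ is connected and $P$ is a maximizer of $\eta$ with full support, then
there is a $c_1>0$ such that $\eta(t)\le h-c_1\|t-P\|^2$ for all
distributions $t$.
\end{lemma}

Finally, we recall the Berry--Esseen theorem~\cite[Ch.~XVI]{Feller}. Suppose
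$S$ is a sum of $n$ independent random variables, each bounded by $B$ in
absolute value, and $\Var S=n\bar\sigma^2>0$. Then the distribution function
of $(S-ES)/(\bar\sigma\sqrt n)$ differs from $\Phi$ by at most an absolute
constant times $B/(\bar\sigma\sqrt n)$.

\section{Comparison with erasure channels}
\label{sec:comparison}

Given a coset code $A$ of redundancy $r$ and distributions $w_1,\dots,w_n$ on
$\fF_q$, define
$$
g_A(w_1,\dots,w_n):=q^r\sum_{x\in A}\prod_{i=1}^nw_i(x_i).
$$
This is the probability of $A$ under a product distribution, divided by the
average probability of a translate of $A$. It is linear in each argument,
with nonnegative coefficients. We are interested in its values at the prior
and at the posterior,
$$
z_A:=g_A(P,\dots,P),\qquad G_A(y):=g_A(v_{y_1},\dots,v_{y_n}),
\quad y\in\cY^n.
$$
A code that avoids the composition $P$ has an exponentially small $z_A$. The
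result of this section will show that $G_A$ is nevertheless unlikely to be
small at the received word.

\begin{theorem}
\label{thm:moment}
Let $W$ be regular. There exist $s\in(0,1)$ and $\delta>0$ such that
$$
\sum_{y\in\cY^n}\Bigl(\prod_{i=1}^nQ'(y_i)\Bigr)G_A(y)^{1-s}\le z_A
$$
for every $n$, every coset code $A\subset\fF_q^n$, and every distribution
$Q'$ on $\cY$ with $\|Q'-Q\|_1\le\delta$.
\end{theorem}

The proof uses two lemmas. Let $\bu$ be the uniform distribution on $\fF_q$,
let $\one_x$ be the point mass at $x$, and put
$\cE:=\{\bu\}\cup\{\one_x\colon x\in\fF_q\}$. These are the posteriors of the
erasure channels we compare with. For a distribution $\pi$ and a number
$0\le\mu\le q\min_x\pi(x)$, let $\zeta_{\pi,\mu}$ be the law on $\cE$ that
gives mass $\mu$ to $\bu$ and mass $\pi(x)-\mu/q$ to $\one_x$. Its mean is
$\pi$. Put $\mu_0:=qP_{\min}$.

\begin{lemma}
\label{lem:letter}
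Let $W$ be regular. There exist $s\in(0,1)$, $\mu\in(0,\mu_0)$ and $\delta>0$
with the following property. If $\|Q'-Q\|_1\le\delta$ and
$P':=\sum_yQ'(y)v_y$, then $\zeta_{P',\mu}$ is defined, and
\begin{equation}
\label{eq:letter}
\sum_yQ'(y)\langle a,v_y\rangle^{1-s}\le
\sum_{w\in\cE}\zeta_{P',\mu}(w)\langle a,w\rangle^{1-s}
\qquad\text{for all }a\colon\fF_q\to[0,\infty).
\end{equation}
\end{lemma}

\begin{IEEEproof}
By Taylor's formula,
$$
\psi_s(z):=\frac{1+(1-s)z-(1+z)^{1-s}}s=z^2\omega_s(z),\qquad
\omega_s(z):=(1-s)\int_0^1\frac{1-t}{(1+tz)^{1+s}}\,dt .
$$
We have $0\le\omega_s\le\omega_s(-1)=1$. For $z\in[-1,q-1]$ the number $1+tz$
lies in $[1-t,q]$, so that
$$
|\omega_s(z)-\omega(z)|\le\Delta_s:=\int_0^1
\max\bigl\{|(1-s)(1-t)^{-s}-1|,\ |(1-s)q^{-s}-1|\bigr\}\,dt .
$$
By dominated convergence, $\Delta_s\to0$ as $s\to0$. With $c$ as in
Definition~\ref{def:regular}, choose $s$, $\mu$ and $\delta$ so that
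$$
2\Delta_s+(\mu_0-\mu)+2\delta\le c\qquad\text{and}\qquad
q\delta\le\mu_0-\mu .
$$
Since $P=\sum_yQ(y)v_y$, we have $\|P'-P\|_1\le\delta$. The second condition
thus ensures that $\zeta_{P',\mu}$ is defined.

By homogeneity it is enough to prove~\eqref{eq:letter} for $a=1+b$ with
$b\in\cB$. In that case
$$
\langle a,w\rangle^{1-s}=1+(1-s)\langle b,w\rangle
-s\,\psi_s(\langle b,w\rangle).
$$
Both laws in~\eqref{eq:letter} have mean $P'$, and $\langle b,\bu\rangle=0$.
Hence~\eqref{eq:letter} is equivalent to
$$
\sum_yQ'(y)\,\psi_s(\langle b,v_y\rangle)\ge
\sum_x\bigl(P'(x)-\mu/q\bigr)\psi_s(b(x)).
$$
The left-hand side differs from the corresponding sum in (iii) by at most
$(\Delta_s+\delta)\|b\|^2$. The right-hand side differs from its counterpart
by at most $(\Delta_s+\delta+\mu_0-\mu)\|b\|^2$. The margin $c\|b\|^2$ covers
both.
\end{IEEEproof}

The next lemma is the only place where the converse uses the algebraic
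structure of the code.

\begin{lemma}
\label{lem:affine}
Let $A$ be a coset code.
\begin{itemize}
\item[(a)] If $w_1,\dots,w_n\in\cE$, then $g_A(w_1,\dots,w_n)$ is either $0$
or at least $1$.
\item[(b)] If $w_j\in\cE$ for all $j\ne i$, then
$g_A(w_1,\dots,w_n)=\langle a,w_i\rangle$, where $a\ge0$ does not depend on
$w_i$, and is either constant or supported on one symbol.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For (a), let $S$ be the set of positions that carry a point mass, and let
$A'$ consist of the words of $A$ that agree with these point masses. Then
$g_A=q^{r-n+|S|}|A'|$. The set $A'$ is either empty or an affine subspace of
dimension at least $n-r-|S|$.

For (b), define $A'$ in the same way from the positions $j\ne i$. Then $a(x)$
is proportional to the number of words of $A'$ whose $i$th symbol is $x$. On
a nonempty affine subspace, a coordinate is either constant or takes all
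values equally often.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:moment}]
Take $s$, $\mu$ and $\delta$ from Lemma~\ref{lem:letter}. Put
$\kappa:=q^{s-1}-q^{-1}>0$, and decrease $\delta$ if necessary so that
$\delta\le(\mu_0-\mu)\kappa$. For a law $\nu$, let $E_\nu$ denote expectation
when the $n$ arguments of $g_A$ are independent with law $\nu$. Let $\nu'$ be
the law of $v_Y$ for $Y\sim Q'$. We claim that
\begin{equation}
\label{eq:chain}
E_{\nu'}\bigl[g_A^{1-s}\bigr]\le
E_{\zeta_{P',\mu}}\bigl[g_A^{1-s}\bigr]\le
E_{\zeta_{P,\mu_0}}\bigl[g_A^{1-s}\bigr]\le
E_{\zeta_{P,\mu_0}}[g_A]=z_A ,
\end{equation}
which is the statement of the theorem.

For the first inequality, change the laws of the arguments one at a time.
When the other arguments are fixed, $g_A$ has the form $\langle a,w_i\rangle$
with $a\ge0$, so~\eqref{eq:letter} applies at each step.

The second inequality is obtained in the same way, as in Fortuin's comparison
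of random-cluster models~\cite{Fortuin}. Now all arguments lie in $\cE$, and
only the two cases of Lemma~\ref{lem:affine}(b) occur. If $a$ is constant,
the law of $w_i$ is irrelevant. If $a$ is supported on $x$, then
$$
\sum_{w\in\cE}\zeta_{\pi,\mu}(w)\langle a,w\rangle^{1-s}
=a(x)^{1-s}\bigl(\pi(x)+\mu\kappa\bigr),
$$
and $P'(x)+\mu\kappa\le P(x)+\mu_0\kappa$ by the choice of $\delta$.

The third inequality follows from Lemma~\ref{lem:affine}(a). The final
equality holds because $g_A$ is multilinear and $\zeta_{P,\mu_0}$ has
mean~$P$.
\end{IEEEproof}

We now turn to the question of which channels are regular. For binary inputs,
condition (iii) turns out to be a consequence of the optimality of $P$. The
link is the following inequality, proved in Appendix~C.

\begin{lemma}
\label{lem:psi}
For all $\beta,m\in[-1,1]$, we have $\psi(\beta m)\ge\psi(\beta)\,\psi(-m)$.
\end{lemma}

\begin{proposition}
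\label{prop:binary}
Every binary-input channel with $0<h<1$ is regular.
\end{proposition}

\begin{IEEEproof}
Since $h>0$, the two inputs have a common output. Since $h<1$, the two rows
are distinct, and hence linearly independent. As $\eta$ vanishes at the point
masses, its maximizer has full support. If $\sigma$ were zero, a common
output $y$ would satisfy $v_y(0)=v_y(1)=2^{-h}$, which forces $h=1$. This
proves (i) and (ii).

Condition (iii) does not depend on how the inputs are labeled, so we may
assume that $\theta:=P(0)-P(1)\ge0$. Put $m(y):=v_y(0)-v_y(1)$. Then
$\sum_yQ(y)m(y)=\theta$ and $1-m(y)=2v_y(1)$. Using
$Q(y)v_y(1)=P(1)W(y\mid1)$ and~\eqref{eq:kkt}, we find
$$
\sum_yQ(y)\psi(-m(y))
=\theta+2P(1)\sum_yW(y\mid1)\ln\bigl(2v_y(1)\bigr)
=\theta+c',
$$
where $c':=2P(1)(1-h)\ln2>0$. Every $b\in\cB$ has the form $(\beta,-\beta)$
with $|\beta|\le1$, and then $\langle b,v_y\rangle=\beta m(y)$.
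Lemma~\ref{lem:psi} gives
$$
\sum_yQ(y)\psi(\beta m(y))\ge(\theta+c')\psi(\beta)
\ge\theta\psi(\beta)+c'\omega(1)\beta^2,
$$
which is (iii).
\end{IEEEproof}

\begin{proposition}
\label{prop:qary}
Let $q$ be arbitrary, and let $W_0$ have positive entries and linearly
independent rows. Suppose that the uniform input maximizes $H(X\mid Y)$ for
$W_0$. Then every channel on the same alphabets that is sufficiently close to
$W_0$ is regular.
\end{proposition}

By concavity, the uniform input is a maximizer whenever the symmetries of
$W_0$ act transitively on its inputs.

\begin{IEEEproof}
Channels $W$ near $W_0$ have positive entries and independent rows, so (i)
holds. By Lemma~\ref{lem:quad} the maximizer for $W_0$ is unique, and
therefore the maximizer $P$ for $W$ tends to $\bu$ as $W\to W_0$. If $\sigma$
were zero, every $v_y$ would be uniform, and the rows of $W$ would be
proportional. This proves (ii).

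Let $\lambda$ be the largest number such that
$\sum_yQ(y)\langle b,v_y\rangle^2\ge\lambda\|b\|^2$ for all $b\in\fR^q$. The
matrix $(v_y(x))$ arises from $W$ by scaling rows and columns, so it has rank
$q$, and $\lambda>0$. On $[-1,q-1]$ we have
$\omega(q-1)z^2\le\psi(z)\le z^2$. Hence (iii) holds whenever
$$
1-qP_{\min}<\lambda\,\omega(q-1).
$$
As $W\to W_0$, the left-hand side tends to zero and the right-hand side tends
to a positive limit.
\end{IEEEproof}

\section{The normal approximation}
\label{sec:normal}

We can now state the main result.

\begin{theorem}
\label{thm:main}
Let $W$ be regular and let $0<\epsilon<1$. Then
\begin{equation}
\label{eq:main}
k^*(n,\epsilon)=n(1-h)-\sqrt n\,\sigma\,\Phi^{-1}(1-\epsilon)+O(\log n).
\end{equation}
Moreover, there is a linear code with dimension of this form, all of whose
cosets have maximal error probability at most $\epsilon$.
\end{theorem}

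\begin{corollary}
\label{cor:binary}
The expansion~\eqref{eq:main} holds for every binary-input channel, both for
coset codes and for linear codes.
\end{corollary}

\begin{IEEEproof}
For $0<h<1$, apply Proposition~\ref{prop:binary}. In the other two cases
$\sigma=0$. If $h=0$, the channel is noiseless and $k^*=n$. If $h=1$, the
output is independent of the input and $2^{k^*}(1-\epsilon)\le1$.
\end{IEEEproof}

\begin{remark}
Consider the Z-channel that turns a $1$ into a $0$ with probability $p$.
Condition~\eqref{eq:kkt} says that $v_0(0)=2^{-h}$ and $v_0(1)=2^{-h/p}$, so
$$
2^{-h}+2^{-h/p}=1,\qquad \sigma^2=P(1)\,\frac{1-p}{p}\,h^2 .
$$
At $p=1/2$, the number $2^h$ is the golden ratio and $1-h\approx0.3058$. For
comparison, the uniform input gives mutual information $0.3113$, and the
Shannon capacity is $0.3219$. As $p\to0$ we have $h\sim p\log(1/p)$, which is
twice the redundancy per symbol needed under average error.
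\end{remark}

For the rest of this section, $W$ is regular and
$\xi:=\Phi^{-1}(1-\epsilon)$. We begin with the converse. Fix a coset code
$A$ of redundancy $r$. Let $X$ have the distribution $P^n$ conditioned on
$A$, let $Y$ be the channel output, and let $T$ be the composition (type) of
$X$. Put $J(x,y):=\sum_i\jmath(x_i,y_i)$. For $x\in A$ we have
$\Pr[X=x,Y=y]=q^{r-J(x,y)}Q^n(y)/z_A$, and therefore
\begin{equation}
\label{eq:post}
\Pr[Y=y]=\frac{Q^n(y)G_A(y)}{z_A},\qquad
\Pr[X=x\mid Y=y]=\frac{q^{\,r-J(x,y)}}{G_A(y)}.
\end{equation}
Theorem~\ref{thm:moment} thus reads
\begin{equation}
\label{eq:tilt}
E\Bigl[G_A(Y)^{-s}\prod_{i=1}^n\frac{Q'(Y_i)}{Q(Y_i)}\Bigr]\le1
\qquad\text{whenever }\|Q'-Q\|_1\le\delta .
\end{equation}

Given $X$, the mean of $J(X,Y)$ is $nh$ whatever the composition, but its
variance depends on $T$. Conditioning on $A$ may move $T$ far from $P$, so a
code could hope to gain in the $\sqrt n$ term by making this variance more
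favorable. The next lemma shows that such a move is paid for by a large value
of $G_A$.

\begin{lemma}
\label{lem:price}
For every $K>0$ there is a constant $C_K$ such that, for all large $n$ and
all coset codes $A$,
$$
\Pr\bigl[\log G_A(Y)<K\sqrt n\,\|T-P\|-C_K\log n\bigr]\le C_K/n .
$$
\end{lemma}

\begin{IEEEproof}
In this proof, implied constants may also depend on $K$. Fix $x_0\in\fF_q$.
Since the rows of $W$ are independent, there is a function
$\phi\colon\cY\to\fR$ with
$$
\sum_yW(y\mid x)\phi(y)=\one_{x_0}(x)-P(x_0)\qquad\text{for all }x.
$$
In particular $\sum_yQ(y)\phi(y)=0$. Let $t=\pm Ks(\ln q)/\sqrt n$, and put
$Q'(y):=Q(y)e^{t\phi(y)}/M$, where $M$ is the normalizing constant. Then
$M=1+O(1/n)$, and $\|Q'-Q\|_1\le\delta$ for large $n$. By~\eqref{eq:tilt},
$$
E\Bigl[G_A(Y)^{-s}\exp\Bigl(t\sum_i\phi(Y_i)\Bigr)\Bigr]\le M^n=O(1).
$$
By Markov's inequality, outside an event of probability $O(1/n)$,
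$$
s\ln G_A(Y)\ge t\sum_i\phi(Y_i)-\ln n .
$$
Given $X$, the terms $\phi(Y_i)$ are independent and bounded, and their sum
has mean $n(T(x_0)-P(x_0))$. By Hoeffding's inequality, the sum is within
$O(\sqrt{n\log n})$ of this mean outside an event of probability $O(1/n)$.
Outside both events,
$$
\log G_A(Y)\ge\pm K\sqrt n\,\bigl(T(x_0)-P(x_0)\bigr)-O(\log n).
$$
A union bound over $x_0$ and the sign finishes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, converse]
Given $X$, the sum $J=J(X,Y)$ has bounded independent terms, mean $nh$, and
variance $n\sigma_T^2$, where $\sigma_T^2:=\sum_xT(x)\sigma_x^2$. Since
$|\sigma_T-\sigma|\le|\sigma_T^2-\sigma^2|/\sigma$, there is an $L>0$ with
$|\sigma_T-\sigma|\le L\|T-P\|$. Put $\delta_0:=\sigma/(2L)$. Choose $K$ so
large that
\begin{equation}
\label{eq:K}
K\ge L(|\xi|+1),\qquad
K\delta_0\ge(|\xi|+1)\sigma+\frac{\max_x\sigma_x}{\sqrt{\Phi(\xi-1)}} .
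\end{equation}

Suppose $A$ has a decoder with maximal error at most $\epsilon$. This decoder
recovers $X$ with probability at least $1-\epsilon$. As in~\cite{VH}, the
probability that it is correct while the posterior probability of $X$ is
below $1/n$ is at most $1/n$. By~\eqref{eq:post} and Lemma~\ref{lem:price},
\begin{align*}
\Phi(\xi)=1-\epsilon&\le\Pr\bigl[J\le r-\log G_A(Y)+\log n\bigr]+1/n\\
&\le\Pr\Bigl[\frac{J-nh}{\sqrt n}\le\gamma\sigma-K\|T-P\|\Bigr]+O(1/n),
\end{align*}
where
$$
\gamma:=\max\Bigl\{\xi-1,\ \frac{r-nh+(C_K+1)\log n}{\sigma\sqrt n}\Bigr\}.
$$

We claim that $\gamma\ge\xi-O(1/\sqrt n)$. We may assume $\gamma\le\xi$, so
that $|\gamma|\le|\xi|+1$. Condition on $X$. If $\|T-P\|\le\delta_0$, then
$\sigma_T\ge\sigma/2$, and $\gamma\sigma-K\|T-P\|\le\gamma\sigma_T$
by~\eqref{eq:K}. The Berry--Esseen theorem then bounds the conditional
probability of the last event by $\Phi(\gamma)+O(1/\sqrt n)$. If
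$\|T-P\|>\delta_0$, then Chebyshev's inequality and~\eqref{eq:K} bound it by
$\Phi(\xi-1)\le\Phi(\gamma)$. Thus
$\Phi(\xi)\le\Phi(\gamma)+O(1/\sqrt n)$, which proves the claim.

For large $n$ it follows that $\gamma>\xi-1$, and hence
$r\ge nh+\sqrt n\,\sigma\xi-O(\log n)$.
\end{IEEEproof}

For the direct part we use a random parity-check matrix, as in linear source
coding~\cite{Csiszar}. Averaging over the matrix controls only most of the
codewords. The following proposition controls all of them, at a cost of
$O(\log n)$ parity checks.

\begin{proposition}
\label{prop:hash}
Let $W$ be any channel with distinct rows, and let $\rho>0$. The following
holds for all large $n$. Suppose that $r\ge\rho n$ is an integer, and that
for each $y\in\cY^n$ we are given a list $\Lambda(y)\subset\fF_q^n$ of at
most $q^r/n^2$ words. Then there is a linear code of redundancy at most $r$,
each coset of which has a decoder whose error probability at every codeword
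$x$ is at most
$$
\Pr[x\notin\Lambda(Y)\mid X=x]+1/n .
$$
\end{proposition}

\begin{IEEEproof}
The proof is given in Appendix~B.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}, direct part]
For a word $x$ of composition $t$, put $t':=(t+P)/2$ and
$$
\tilde J(x,y):=-\sum_i\log V_{t'}(x_i\mid y_i).
$$
Let $\tau:=nh+\sqrt n\,\sigma\xi+C$, with a constant $C$ to be chosen, and
let $\Lambda(y):=\{x\colon\tilde J(x,y)\le\tau\}$. This list has at most
$q^\tau$ words of each composition, so $|\Lambda(y)|\le(n+1)^qq^\tau$. We
will show that
\begin{equation}
\label{eq:miss}
\Pr[\tilde J(x,Y)>\tau\mid X=x]\le\epsilon-1/n
\qquad\text{for every }x\in\fF_q^n .
\end{equation}
The theorem then follows from Proposition~\ref{prop:hash} with
$r=\lceil\tau+q\log(n+1)+2\log n\rceil$. Note that $h>0$ because $W$ is
connected, so $r$ grows linearly with $n$.

The terms of $\tilde J(x,Y)$ are independent. They are bounded uniformly in
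$x$, because $V_{t'}(x_i\mid y_i)\ge\frac12P_{\min}W(y_i\mid x_i)$. Their sum
has mean $n\ell_{t'}(t)$. Since $\ell_{t'}$ is affine and $t=2t'-P$,
Lemma~\ref{lem:quad} gives
$$
\ell_{t'}(t)=2\eta(t')-\ell_{t'}(P)\le2\eta(t')-h
\le h-\tfrac12c_1\|t-P\|^2 .
$$
The variance of the sum is $n\tilde\sigma_t^2$, where $\tilde\sigma_t^2$ is a
smooth function of $t$ on the closed simplex and $\tilde\sigma_P=\sigma$.
Hence $|\tilde\sigma_t-\sigma|\le\tilde L\|t-P\|$ for some $\tilde L>0$.

If $\|t-P\|>\sigma/(2\tilde L)$, the mean lies below $\tau$ by a constant
times $n$. The probability in~\eqref{eq:miss} is then $O(1/n)$, by
Chebyshev's inequality. Otherwise $\sigma/2\le\tilde\sigma_t\le3\sigma/2$,
and with $d:=\sqrt n\,\|t-P\|$ we have
$$
\tau-n\ell_{t'}(t)\ge\sqrt n\,\tilde\sigma_t\xi+C+\tfrac12c_1d^2
-\tilde L|\xi|d
\ge\sqrt n\,\tilde\sigma_t\xi+C-\frac{\tilde L^2\xi^2}{2c_1}.
$$
For a large enough constant $C$ and all large $n$, the Berry--Esseen theorem
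now gives~\eqref{eq:miss}.
\end{IEEEproof}

\section{Discussion}

On a binary-input channel, no choice of parity checks or of coset improves on
a random linear code by more than $O(\log n)$ bits under maximal error. Both
terms of~\eqref{eq:main} are governed by the input distribution that leaves
the receiver most uncertain. Since $I(X;Y)=H(X)-H(X\mid Y)$ and $H(X)$ is
stationary at the uniform input, that distribution is uniform exactly when
the uniform input achieves Shannon's capacity. Consequently, the
maximal-error capacity of binary linear codes, their average-error capacity
and the Shannon capacity are either all equal or all different.

For $q\ge3$ our answer is only partial. Theorem~\ref{thm:main} covers the
regular channels, and Appendix~A shows that on some other channels a short
inner code raises the rate above $1-h$. We do not know $C_{\max}(W)$ for a
general ternary channel, nor whether inner codes of bounded length always
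suffice to attain it.

Two questions remain for binary inputs. One is the coefficient of $\log n$
in~\eqref{eq:main}. The other is the reliability function: can a well chosen
coset improve the maximal-error exponent at rates close to $1-h$?

\section*{Appendix A}

Here we show that Corollary~\ref{cor:binary} does not extend to any other
field. Let $q\ge3$, and let $W_1$ be the deterministic channel that tells
only whether its input equals $1$. We regard it as a channel into a fixed
alphabet with at least two letters.

\begin{theorem}
\label{thm:fail}
If $W$ has distinct rows and is sufficiently close to $W_1$, then linear
codes achieve a rate strictly above $1-h(W)$ with vanishing maximal error.
For $q=3$, as $W\to W_1$ through such channels,
$$
C_{\max}(W)\to\tfrac12,\qquad\text{whereas}\qquad
1-h(W)\to1-\log_32\approx0.369 .
$$
\end{theorem}

\begin{IEEEproof}
First, linear codes achieve every rate below $1-h(W)$ on any channel with
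distinct rows. To see this, fix $\delta>0$, and let $\Lambda(y)$ consist of
the words whose empirical conditional entropy given $y$ is at most
$h+\delta$. By the method of types~\cite[Ch.~2]{CK}, this list has at most
$(n+1)^{q|\cY|}q^{n(h+\delta)}$ words, and it contains the transmitted word
with probability tending to one, uniformly in that word. Now apply
Proposition~\ref{prop:hash}.

Next, fix $\alpha\in\fF_q\setminus\{0,1\}$ and define
$$
\widehat W(y_1,y_2\mid x):=W(y_1\mid x)\,W(y_2\mid\alpha x).
$$
This channel also has distinct rows. The map $x\mapsto(x,\alpha x)$ turns a
linear code for $\widehat W$ into a linear code for $W$ of twice the length.
Thus all rates below $\frac12(1-h(\widehat W))$ are achievable on $W$.

For a deterministic channel, $h$ is the logarithm of the largest number of
inputs with the same output. Hence $h(W_1)=\log(q-1)$ and
$h(\widehat W_1)=\log(q-2)$. Since $(q-1)^2>q(q-2)$,
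$$
\tfrac12\bigl(1-h(\widehat W_1)\bigr)>1-h(W_1).
$$
The first claim follows from the continuity of $h$. For $q=3$, the left-hand
side equals $1/2$.

For the matching upper bound, let $A$ be a coset code of dimension $k$ with
maximal error at most $\epsilon$, and let $S$ be an information set. Choose
the symbols $X_S$ independently from a maximizer of $\eta$, and complete them
to a codeword $X$. If $C(W)$ is the Shannon capacity, then
$$
H(X\mid Y)=H(X_S\mid Y_S)-I(X_S;Y_{S^c}\mid Y_S)
\ge kh-I(X_{S^c};Y_{S^c})\ge kh-(n-k)C(W).
$$
By Fano's inequality, the left-hand side is at most $1+\epsilon n$. Therefore
$C_{\max}(W)\le C(W)/(C(W)+h(W))$. For $q=3$ we have $C(W_1)=h(W_1)=\log2$,
so this bound tends to $1/2$ as $W\to W_1$.
\end{IEEEproof}

\section*{Appendix B: Proof of Proposition~\ref{prop:hash}}

We estimate a high moment of the error probability. Linearly dependent
competitors are treated separately from independent ones, as in Zyablov and
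Pinsker's analysis of list decoding~\cite{ZP}.

Let $H$ be a uniformly random $r\times n$ matrix over $\fF_q$. The decoder
for a coset $A$ of $\ker H$ returns a word of largest likelihood in
$A\cap\Lambda(y)$, and an arbitrary codeword if that set is empty. Fix
$x\in\fF_q^n$, and for $d\ne0$ let
$$
p(d):=\Pr\bigl[x+d\in\Lambda(Y),\ W^n(Y\mid x+d)\ge W^n(Y\mid x)
\bigm| X=x\bigr].
$$
When $x$ is sent and decoded in its own coset, the error probability is at
most
$$
\Pr[x\notin\Lambda(Y)\mid X=x]+\sum_{d\ne0,\ Hd=0}p(d).
$$
The bound on the list size gives $\sum_dp(d)\le q^r/n^2$. Since the rows of
$W$ are distinct, there is a $Z\in(0,1)$ that is at least
$\sum_y\sqrt{W(y\mid u)W(y\mid u')}$ for all symbols $u\ne u'$. The
Bhattacharyya bound then gives $p(d)\le Z^{|d|}$, where $|d|$ is the Hamming
weight.

Choose $\beta>0$ so small that, for large $n$, at most $q^{\rho n/2}$ words
have weight below $\beta n$. With probability at least $1-q^{-\rho n/2}$, no
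nonzero word of this kind lies in $\ker H$. It remains to bound
$$
F(x):=\sum_{|d|\ge\beta n,\ Hd=0}p(d).
$$
Choose $\beta'>0$ with $q^{2\beta'}Z^\beta\le1$, and let
$m:=\lceil\beta'n\rceil$. Then $q^mZ^{\beta n}\le n^{-2}$ for large $n$. We
have
$$
E\bigl[F(x)^m\bigr]=\sum_{d_1,\dots,d_m}
q^{-r\,\rank(d_1,\dots,d_m)}\prod_{j=1}^mp(d_j),
$$
where each $d_j$ has weight at least $\beta n$. Sum over $d_m$ first, then
over $d_{m-1}$, and so on. The words $d_j$ outside the span of their
predecessors contribute a factor of at most $q^{-r}\sum_dp(d)\le n^{-2}$.
Those inside the span contribute at most $q^mZ^{\beta n}\le n^{-2}$. Thus
$E[F(x)^m]\le(2/n^2)^m$, and by Markov's inequality
$$
\Pr\bigl[F(x)>1/n\text{ for some }x\in\fF_q^n\bigr]\le q^n(2/n)^m\to0 .
$$
For large $n$, some matrix $H$ therefore has the required
property.\hfill$\blacksquare$

\section*{Appendix C}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:quad}]
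Since $\ell_P\equiv h$, the difference $h-\eta(t)$ is the average over the
output of the divergence of $V_t(\cdot\mid y)$ from $v_y$. For $t=P+b$ with
$\sum_xb(x)=0$, the posterior $V_t(x\mid y)$ is proportional to
$v_y(x)(1+b(x)/P(x))$. Hence, as $b\to0$,
$$
h-\eta(P+b)=\frac1{2\ln q}\sum_yQ(y)\Var_{v_y}(b/P)+O(\|b\|^3).
$$
The quadratic form vanishes only if $b/P$ is constant on the support of every
$v_y$. By connectedness $b/P$ is then constant, and so $b=0$. Therefore
$h-\eta(t)\ge c\|t-P\|^2$ for $\|t-P\|\le\delta$, with some $c>0$ and
$\delta\in(0,1)$. For the remaining $t$, concavity along the segment from $P$
to $t$ gives $h-\eta(t)\ge c\delta\|t-P\|\ge c\delta\|t-P\|^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:psi}]
For each $t\in[0,1)$, the function $z\mapsto(1-t)/(1+tz)$ is log-convex on
$[-1,\infty)$. By H\"older's inequality, so is its integral $\omega$. Put
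$z_1:=\beta$, $z_2:=-m$ and $z_3:=z_1+z_2+1$. The points $z_1$ and $z_2$ lie
in $[-1,z_3]$ and have the same sum as its endpoints. Hence
$$
\omega(z_1)\,\omega(z_2)\le\omega(-1)\,\omega(z_3)=\omega(z_3).
$$
Moreover, $z_3-\beta m=(1+z_1)(1+z_2)\ge0$, so
$\omega(z_3)\le\omega(\beta m)$. Multiplying by $\beta^2m^2$ gives the claim.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{Elias}
P.~Elias, ``Coding for noisy channels,'' \emph{IRE Conv. Rec.}, part~4,
pp.~37--46, 1955.

\bibitem{Dobrushin}
R.~L. Dobrushin, ``Asymptotic optimality of group and systematic codes for
some channels,'' \emph{Theory Probab. Appl.}, vol.~8, 1963.

\bibitem{Ahlswede}
R.~Ahlswede, ``Group codes do not achieve Shannon's channel capacity for
general discrete channels,'' \emph{Ann. Math. Statist.}, vol.~42,
pp.~224--240, 1971.

\bibitem{AG}
R.~Ahlswede and J.~Gemma, ``Bounds on algebraic code capacities for noisy
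channels. I,'' \emph{Information and Control}, vol.~19, pp.~124--145, 1971.

\bibitem{WKP}
C.-C. Wang, S.~R. Kulkarni, and H.~V. Poor, ``Density evolution for
asymmetric memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51,
2005.

\bibitem{SP}
A.~G. Sahebi and S.~S. Pradhan, ``Abelian group codes for source coding and
channel coding,'' arXiv:1305.1598, 2013.

\bibitem{Strassen}
V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons
Informationstheorie,'' in \emph{Trans. Third Prague Conf. Information
Theory}, 1962, pp.~689--723.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the
finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56,
pp.~2307--2359, 2010.

\bibitem{KM}
J.~K\"orner and K.~Marton, ``Comparison of two noisy channels,'' in
\emph{Topics in Information Theory}. North-Holland, 1977, pp.~411--423.

\bibitem{Sam16}
A.~Samorodnitsky, ``On the entropy of a noisy function,'' arXiv:1508.01464,
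2015.

\bibitem{Sam20}
A.~Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,''
arXiv:1809.09696, 2018.

\bibitem{HSS}
J.~H\k{a}z{\l}a, A.~Samorodnitsky, and O.~Sberlo, ``On codes decoding a
constant fraction of errors on the BSC,'' in \emph{Proc. 53rd ACM Symp.
Theory of Computing}, 2021.

\bibitem{Bhatt}
``A sharp Bhattacharyya entropy inequality for binary linear codes,''
arXiv:2612.21208, 2026.

\bibitem{Wu}
Y.~Wu, ``Entropy of Bernoulli measures conditioned on affine subspaces and a
problem of Ancheta--Massey,'' arXiv:2608.22837, 2026.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications},
vol.~II, 2nd~ed. Wiley, 1971.

\bibitem{Fortuin}
C.~M. Fortuin, ``On the random-cluster model. III. The simple random-cluster
model,'' \emph{Physica}, vol.~59, pp.~545--570, 1972.

\bibitem{VH}
S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,''
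\emph{IEEE Trans. Inf. Theory}, vol.~40, pp.~1147--1157, 1994.

\bibitem{Csiszar}
I.~Csisz\'ar, ``Linear codes for sources and source networks: Error
exponents, universal coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~28,
pp.~585--592, 1982.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for
Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{ZP}
V.~V. Zyablov and M.~S. Pinsker, ``List concatenated decoding,''
\emph{Probl. Peredachi Inf.}, vol.~17, no.~4, pp.~29--33, 1981.

\end{thebibliography}

\end{document}
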